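# A short proof of Okikiolu's theorem on extremals for logarithmic Hardy–Littlewood–Sobolev inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a conformally covariant operator of type $\Delta^{n/2}$ on a closed $n$-manifold. Okikiolu proved that the infimum of the regularized trace of $A^{-1}$ over conformal metrics of fixed volume is at most its value on the round sphere, and that a smaller infimum is attained at a metric of constant Robin mass. We give a short proof in the same generality. Summing a local inequality over a quadratic partition of unity bounds the entropy of any minimizing sequence below the spherical level. Two applications of an explicit map then turn that sequence into one with a uniformly convergent subsequence. No subcritical approximation, concentration alternative or blow-up analysis is needed.

## Section 1. Introduction and Results.

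By a *density* on a Riemannian manifold we mean a non-negative function of integral $1$ with respect to the volume element $dV$. Write $\omega_n$ for the volume of the unit sphere $S^n\subset\mathbb R^{n+1}$, and put $\gamma_n=n!\,\omega_n$. Our starting point is a theorem of Carlen and Loss [CL] and Beckner [Be].

**Sharp logarithmic HLS inequality on the sphere.** *Every bounded density $\rho$ on $S^n$ satisfies*
$$
\int_{S^n}\rho\log\rho\,dV+n\iint_{S^n\times S^n}\rho(p)\rho(q)\log|p-q|\,dV(p)\,dV(q)\ \ge\ \Lambda, \tag{1.1}
$$
*where $\Lambda$ is the value of the left side at the constant density.*

Let $\square$ be the operator on $S^n$ that multiplies spherical harmonics of degree $k$ by $k(k+1)\cdots(k+n-1)$. For even $n$ this is the GJMS operator of order $n$. Its Green's function is $-\frac{2n}{\gamma_n}\log|p-q|$ plus a constant [Be], [CL]. Morpurgo [Mor1] showed that (1.1) has a spectral meaning: the round metric minimizes the regularized trace of $\square^{-1}$ among conformal metrics of the same volume.

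Okikiolu [Ok1] studied this minimization problem on an arbitrary closed Riemannian manifold $(M,g)$ of dimension $n\ge1$. Let $V$ be the volume of $g$, and let $\Gamma$ be the set of smooth conformal metrics of volume $V$. Let $A=A_g$ be *of type $\Delta^{n/2}$*: a non-negative self-adjoint classical pseudodifferential operator on real functions, with principal symbol $|\xi|_g^n$, whose null space consists of the constants. For conformal metrics put $A_{F^{2/n}g}=F^{-1}A_g$.

Let $A^{-1}$ invert $A$ on functions of mean zero and annihilate constants, and let $G(p,q)$ be its symmetric kernel. Write $d(p,q)$ for the minimum of $1$ and the Riemannian distance. We use two standard facts from the pseudodifferential calculus, for which see [T, Chapter 7].

* $A^{-1}$ is bounded from the Sobolev space $H^s(M)$ to $H^{s+n}(M)$ for every $s$.
* $G+\frac{2n}{\gamma_n}\log d$ extends continuously to $M\times M$, and its restriction $m=m_g$ to the diagonal is smooth.

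The function $m$ is the *Robin mass*, and by definition $\operatorname{trace}A_g^{-1}=\int_M m\,dV$.

**Theorem 1** (Okikiolu [Ok1]). *Let $\square_{S^n,V}$ denote $\square$ for the round metric of volume $V$. Then*
$$
\inf_{\tilde g\in\Gamma}\operatorname{trace}A_{\tilde g}^{-1}\ \le\ \operatorname{trace}\square_{S^n,V}^{-1}. \tag{1.2}
$$
*When the inequality is strict, $\Gamma$ contains a minimizing metric with constant Robin mass.*

**Remarks.** 1. The proof in [Ok1] follows Yamabe's method. It minimizes functionals in which $A^{-1}$ is replaced by a multiple of $A^{-1-\varepsilon}$, and passes to the limit using uniform $C^k$ bounds for $A^{-\varepsilon}$. It requires three global inequalities: for arbitrary densities, for concentrating ones, and for non-concentrating ones. Maalaoui [Ma] adapted this approach to CR manifolds.

2. On surfaces the dual problem was treated by blow-up analysis in [DJLW] and [NT]. In [Ok2], the results of [DJLW] are used to show that (1.2) is strict for the Laplacian in positive genus.

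3. Connectedness of $M$ is not used below. For disconnected $M$ one may instead take the null space to be the locally constant functions. Then [Ok1] asserts only (1.2), and we cover this at the end of Section 3.

To express the problem in terms of densities, we absorb the mass into the kernel. Set
$$
K(p,q)=\frac{\gamma_n}{2}\Big(G(p,q)-\frac{m(p)+m(q)}2\Big), \tag{1.3}
$$
so that
$$
K+n\log d\ \text{ is continuous on }M\times M\text{ and vanishes on the diagonal.} \tag{1.4}
$$
We also write $K$ for the integral operator with this kernel. With $\log^\pm t=\max(\pm\log t,0)$, define
$$
E(\rho)=\int_M\rho\log^+\rho\,dV,\qquad J(\rho)=\int_M\rho\log\rho\,dV-\int_M\rho\,K\rho\,dV. \tag{1.5}
$$
We call $E(\rho)$ the *entropy* of $\rho$. Lemma 2.2 will show that $J(\rho)$ is finite whenever $E(\rho)$ is.

**Conformal change of the trace** ([Mor1], [Mor2], [St]). *For a smooth positive density $\rho$,*
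$$
\operatorname{trace}A^{-1}_{(V\rho)^{2/n}g}=\frac{2V}{\gamma_n}\big(J(\rho)+\log V\big),
\qquad
\operatorname{trace}\square^{-1}_{S^n,V}=\frac{2V}{\gamma_n}\big(\Lambda+\log V\big). \tag{1.6}
$$

A proof is included below. These formulas lead to the functional version of the theorem.

**Theorem 1′** (Okikiolu [Ok1]). *The infimum $I$ of $J$ over densities of finite entropy satisfies*
$$
I\le\Lambda. \tag{1.7}
$$
*If $I<\Lambda$, there is a smooth positive minimizer $\rho$, and it solves*
$$
A\log\rho=\gamma_n\Big(\rho-\frac{Am}2-\frac1V\Big). \tag{1.8}
$$
*If the constant density is a minimizer, then*
$$
\frac2{\gamma_n}\int_M F\log F\,dV\ \ge\ \frac1V\int_M FA^{-1}F\,dV \tag{1.9}
$$
*whenever $F/V$ is a density of finite entropy.*

In the arXiv version of [Ok1], the term $1/V$ in (1.8) is printed as $1$. Integrating the equation shows that it must be $1/V$.

The new ingredient in our proof is the following estimate. It takes the place of all three inequalities in Remark 1.

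**Theorem 2.** *For each $\lambda<\Lambda$ there is a constant $C$ such that every bounded density $\rho$ on $M$ satisfies*
$$
\big(\lambda-J(\rho)\big)\,E(\rho)\ \le\ C. \tag{1.10}
$$

Transferring an almost sharp inequality to a manifold by a partition of unity is Aubin's method for the Sobolev inequality [Au]. We use a partition whose squares sum to $1$, as in the IMS localization formula and its nonlocal version in [LY]. The point is that localization leaves a fraction $\theta/2$ of the entropy unused, for a number $\theta=\theta(\rho)$, while its total error is $O(\sqrt\theta)$. Completing the square eliminates $\theta$, so we never need to ask whether $\rho$ concentrates. A weight of the same form as our $w$ below, namely $1-p\cdot q$ on $S^2$, appears in the constrained inequalities of [GKSV].

To pass from bounded entropy to a smooth minimizer we use the Gibbs map $\rho\mapsto e^{2K\rho}/\int e^{2K\rho}\,dV$. That it lowers $J$ is a form of the duality argument of [CL], which also appears in [Ok1, Theorem 3]. Similar monotonicity is familiar from iterations for mean field equations [TW] and from the Ricci iteration [Ke], [Ru].

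## Section 2. Proofs of the Theorems.

We use three elementary lemmas. Each has a counterpart in [Ok1], and each is proved in Section 3.

**Proof that Theorem 1′ implies Theorem 1.** We need the transformation law for the mass, found in [St], and a crude bound for the potential $K\rho$.

**Lemma 2.1.** *Let $\rho$ be a smooth positive density, let $v>0$, and put $\tilde g=(v\rho)^{2/n}g$. Then*
$$
\frac{\gamma_n}2\,m_{\tilde g}=\log(v\rho)-2K\rho+\int_M\rho\,K\rho\,dV. \tag{2.1}
$$

**Lemma 2.2.** *Let $\rho$ be a density of finite entropy.*

*(a) For all $p\in M$ we have $\int_M|K(p,q)|\rho(q)\,dV(q)\le 2E(\rho)+C$, with $C$ independent of $p$ and $\rho$.*

*(b) There are smooth positive densities $\rho_k$ with $J(\rho_k)\to J(\rho)$.*

Take $v=V$ in (2.1) and integrate against $V\rho\,dV$ to obtain the first formula in (1.6). For $\square$ on the unit sphere, $K(p,q)=-n\log|p-q|$, so $J$ is the left side of (1.1). The same computation with $\rho=1/\omega_n$ and $v=V$ therefore gives the second formula.

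By Lemma 2.2(b), $I$ is also the infimum of $J$ over smooth positive densities. Hence (1.2) is equivalent to (1.7), and likewise for the strict inequalities. Finally, by (1.3), equation (1.8) says that $A(\log\rho-2K\rho)=0$. By (2.1), this means that $(V\rho)^{2/n}g$ has constant mass. ∎

**Proof of Theorem 2.** On small balls, $J$ has nearly the same infimum as on the sphere. This is a version of [Ok1, Theorem 2].

**Lemma 2.3.** *Fix $p\in M$. The infimum of $J$ over bounded densities supported in the open ball $B(p,\delta)$ tends to $\Lambda$ as $\delta\to0$.*

Since $\lambda<\Lambda$, we can cover $M$ by finitely many open balls $U_i$ such that $J(f)\ge\lambda$ for every bounded density $f$ supported in one of them. Choose smooth functions $\chi_i\ge0$, supported in $U_i$, with $\sum_i\chi_i^2=1$. Put
$$
w(p,q)=1-\sum_i\chi_i(p)\chi_i(q)=\frac12\sum_i\big(\chi_i(p)-\chi_i(q)\big)^2.
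$$
Then $0\le w\le1$ and $w=O(d^2)$, so $wK^2$ is bounded by (1.4).

Given a bounded density $\rho$, write $d\nu=\rho\,dV$. All double integrals in this proof are over $M\times M$ with respect to $d\nu(p)\,d\nu(q)$. Set
$$
a_i=\int_M\chi_i\,d\nu,\qquad \theta=\iint w=1-\sum_i a_i^2.
$$
If $a_i>0$, then $J(\chi_i\rho/a_i)\ge\lambda$. Multiply this by $a_i^2$ and use $\log t\le t-1$:
$$
\begin{aligned}
\lambda a_i^2&\le\iint\chi_i(p)\chi_i(q)\big(\log\rho(p)-K(p,q)\big)+a_i\int_M\chi_i\log\frac{\chi_i}{a_i}\,d\nu\\
&\le\iint\chi_i(p)\chi_i(q)\big(\log\rho(p)-K(p,q)\big)+\int_M\chi_i^2\,d\nu-a_i^2 .
\end{aligned}
$$
If $a_i=0$, the first and last expressions both vanish. Summing over $i$ gives
$$
\lambda(1-\theta)\le J(\rho)-\iint w(p,q)\big(\log\rho(p)-K(p,q)\big)+\theta .
$$
With $R(p,q)=K(p,q)+\lambda+1+\log^-\rho(p)$, this reads
$$
\lambda-J(\rho)\le\iint wR-\iint w(p,q)\log^+\rho(p). \tag{2.2}
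$$

The integral $\iint wR^2$ is bounded independently of $\rho$, because $w$ and $wK^2$ are bounded and $\rho(\log^-\rho)^2\le1$. By the Cauchy–Schwarz inequality, $\iint wR\le C_1\sqrt\theta$ with $C_1$ independent of $\rho$. For the last term in (2.2), we have at every point $p$
$$
\int_M w(p,q)\,d\nu(q)=1-\sum_i a_i\chi_i(p)\ \ge\ 1-\frac12\sum_i\big(a_i^2+\chi_i(p)^2\big)=\frac\theta2 .
$$
Therefore
$$
\lambda-J(\rho)\le C_1\sqrt\theta-\frac\theta2E(\rho).
$$
Multiply by $E(\rho)$ and put $t=\sqrt\theta\,E(\rho)$. The right side becomes $C_1t-t^2/2$, which is at most $C_1^2/2$. ∎

**Proof of Theorem 1′.** Inequality (1.7) follows from Lemma 2.3.

For a bounded density $\rho$, define another bounded density by
$$
T\rho=\frac{e^{2K\rho}}{Z},\qquad Z=\int_M e^{2K\rho}\,dV .
$$
We claim that
$$
J(T\rho)\le J(\rho),\quad\text{with equality only if }T\rho=\rho. \tag{2.3}
$$
Write $\sigma=T\rho$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(dV)$. Since $\log\sigma=2K\rho-\log Z$,
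$$
\begin{aligned}
J(\rho)&=\int_M\rho\log\frac\rho\sigma\,dV+\langle\rho,K\rho\rangle-\log Z,\\
J(\sigma)&=2\langle\sigma,K\rho\rangle-\langle\sigma,K\sigma\rangle-\log Z .
\end{aligned}
$$
Subtracting, with $h=\rho-\sigma$, we obtain
$$
J(\rho)-J(\sigma)=\int_M\rho\log\frac\rho\sigma\,dV+\langle h,Kh\rangle .
$$
By Jensen's inequality the integral is non-negative, and it vanishes only if $\rho=\sigma$. Since $h$ has mean zero, (1.3) gives $\langle h,Kh\rangle=\frac{\gamma_n}2\langle h,A^{-1}h\rangle\ge0$. This proves (2.3).

Suppose now that $I<\Lambda$, allowing for the moment $I=-\infty$. By Lemma 2.2(b) there are bounded densities $\rho_k$ with $J(\rho_k)\to I$. Theorem 2, applied with $I<\lambda<\Lambda$, shows that $E(\rho_k)$ is bounded. By Lemma 2.2(a) the functions $K\rho_k$ are uniformly bounded, and hence so are the densities $\sigma_k=T\rho_k$.

Since $m$ is smooth, $K$ is bounded from $H^s$ to $H^{s+n}$. The embedding $H^n(M)\subset C(M)$ is compact, so along a subsequence $K\sigma_k$ converges uniformly. Then $T\sigma_k$ converges uniformly to a positive continuous density $\rho$. By (2.3),
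$$
J(\rho)=\lim J(T\sigma_k)\le\lim J(\rho_k)=I .
$$
Thus $I$ is finite and $\rho$ is a minimizer. The equality case of (2.3) now gives
$$
\rho=e^{2K\rho}/Z. \tag{2.4}
$$
If $\rho\in H^s$ with $s\ge0$, then $K\rho\in H^{s+n}$. This space is a Banach algebra because $s+n>n/2$, so (2.4) gives $\rho\in H^{s+n}$. Starting from $s=0$, we conclude that $\rho$ is smooth. Taking logarithms in (2.4) and applying $A$ gives (1.8).

Finally, suppose that the constant density $1/V$ is a minimizer. By (2.3) it is fixed by $T$. Hence $K1$ is constant, and so is $m$ by (1.3). The left side of (1.9) minus the right side then equals $\frac{2V}{\gamma_n}\big(J(F/V)-J(1/V)\big)$, which is non-negative. ∎

## Section 3. Proofs of the auxiliary results.

**Proof of Lemma 2.1.** Put $F=v\rho$, $u=A^{-1}\rho$ and $P\phi=\phi-\int_M\phi\rho\,dV$. Then
$$
A_{\tilde g}^{-1}\phi=PA^{-1}(FP\phi).
$$
Indeed, the right side has mean zero for $\tilde g$, and $F^{-1}A$ maps it to $P\phi$ because $\int_M FP\phi\,dV=0$. The kernel of this operator with respect to $F\,dV$ is
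$$
G(p,q)-u(p)-u(q)+\int_M u\rho\,dV .
$$
Since $d_{\tilde g}(p,q)/d(p,q)\to F(p)^{1/n}$ as $q\to p$, it follows that
$$
m_{\tilde g}=m+\frac2{\gamma_n}\log F-2u+\int_M u\rho\,dV .
$$
This is (2.1), because $2K\rho=\frac{\gamma_n}2\big(2u-m-\int_M m\rho\,dV\big)$ by (1.3). ∎

**Proof of Lemma 2.2.** (a) Young's inequality gives $st\le t\log^+t+e^s$ for $s,t\ge0$. Take $s=|K(p,q)|/2$ and $t=\rho(q)$, and integrate in $q$. By (1.4) we have $e^{|K|/2}\le Cd^{-n/2}$, whose integral in $q$ is bounded uniformly in $p$.

(b) By (a), $|K(p,q)|\rho(p)\rho(q)$ is integrable. Dominated convergence therefore shows that $J$, evaluated on the normalized truncations of $\rho$ at height $k$, tends to $J(\rho)$. So we may assume that $\rho$ is bounded. By mollifying, adding a small constant and normalizing, we obtain uniformly bounded smooth positive densities converging to $\rho$ almost everywhere. Dominated convergence applies again. ∎

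**Proof of Lemma 2.3.** For a bounded, compactly supported density $f$ on $\mathbb R^n$, put
$$
J_0(f)=\int f\log f\,dx+n\iint f(x)f(y)\log|x-y|\,dx\,dy ,
$$
and let $\Lambda_0$ be the infimum of $J_0$. The dilations $f\mapsto t^{-n}f(\cdot/t)$ preserve $J_0$. Hence the infimum is unchanged if the support is required to lie in a given ball about the origin.

Let $\Phi$ be a diffeomorphism from an open set $U\subset\mathbb R^n$ onto an open subset of $M$, and write $\Phi^*dV=j\,dx$. The formula $f=(\rho\circ\Phi)\,j$ gives a bijection between bounded densities with compact support in $\Phi(U)$ and those with compact support in $U$. Changing variables gives
$$
J(\rho)=J_0(f)-\iint\eta(x,y)f(x)f(y)\,dx\,dy, \tag{3.1}
$$
where
$$
\eta(x,y)=K(\Phi(x),\Phi(y))+n\log|x-y|+\tfrac12\log\big(j(x)j(y)\big).
$$

First apply (3.1) on the unit sphere, with $K(p,q)=-n\log|p-q|$ and $\Phi$ the inverse of stereographic projection. Here
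$$
j(x)=\Big(\frac2{1+|x|^2}\Big)^n,\qquad |\Phi(x)-\Phi(y)|^n=|x-y|^n\sqrt{j(x)j(y)},
$$
so $\eta=0$. Thus $\Lambda_0$ is the infimum of the left side of (1.1) over bounded densities vanishing near the pole. By (1.1), $\Lambda_0\ge\Lambda$. Taking the uniform density on the complement of a shrinking polar cap shows that $\Lambda_0=\Lambda$.

Now apply (3.1) on $M$, with $\Phi=\exp_p$ and $U=\{|x|<\delta\}$. As $\delta\to0$, both $j(x)$ and $d(\Phi(x),\Phi(y))/|x-y|$ tend to $1$, uniformly for distinct $x,y\in U$. By (1.4), $\sup|\eta|\to0$. The infimum in the lemma differs from $\Lambda_0=\Lambda$ by at most $\sup|\eta|$. ∎

**Remark.** Suppose that $M$ has components $M_i$ and that the null space of $A$ is taken to be the locally constant functions. Write $F=\sum_iV_i\rho_i$, where $\rho_i$ is a smooth positive density on $M_i$, $V_i>0$ and $\sum_iV_i=V$. The proof of Lemma 2.1, with $P$ subtracting the mean on each component, applies on each $M_i\times M_i$ and gives
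$$
\operatorname{trace}A^{-1}_{F^{2/n}g}=\frac2{\gamma_n}\sum_iV_i\big(J(\rho_i)+\log V_i\big).
$$
Lemmas 2.2 and 2.3 use only property (1.4) of $K$, so $\inf J\le\Lambda$ on each component. Since $\log V_i\le\log V$, inequality (1.2) holds with this convention too.

## References

[Au] T. Aubin: Problèmes isopérimétriques et espaces de Sobolev. *J. Differential Geom.* **11** (1976), 573–598.

[Be] W. Beckner: Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality. *Ann. of Math.* **138** (1993), 213–242.

[CL] E. Carlen and M. Loss: Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$. *Geom. Funct. Anal.* **2** (1992), 90–104.

[DJLW] W. Ding, J. Jost, J. Li and G. Wang: The differential equation $\Delta u=8\pi-8\pi he^u$ on a compact Riemann surface. *Asian J. Math.* **1** (1997), 230–248.

[GKSV] M. Ghosh, D. Karmakar, R. Sinha and K. Verma: A constrained log-HLS inequality and its associated Wasserstein flow. arXiv:2610.05356.

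[Ke] J. Keller: Ricci iterations on Kähler classes. arXiv:0709.1490.

[LY] E. H. Lieb and H.-T. Yau: The stability and instability of relativistic matter. *Comm. Math. Phys.* **118** (1988), 177–213.

[Ma] A. Maalaoui: Logarithmic Hardy–Littlewood–Sobolev inequality on pseudo-Einstein 3-manifolds and the logarithmic Robin mass. *Publ. Mat.* **67** (2023), 515–540.

[Mor1] C. Morpurgo: The logarithmic Hardy–Littlewood–Sobolev inequality and extremals of zeta functions on $S^n$. *Geom. Funct. Anal.* **6** (1996), 146–171.

[Mor2] C. Morpurgo: Sharp inequalities for functional integrals and traces of conformally invariant operators. *Duke Math. J.* **114** (2002), 477–553.

[NT] M. Nolasco and G. Tarantello: On a sharp Sobolev-type inequality on two-dimensional compact manifolds. *Arch. Ration. Mech. Anal.* **145** (1998), 161–195.

[Ok1] K. Okikiolu: Extremals for logarithmic Hardy–Littlewood–Sobolev inequalities on compact manifolds. *Geom. Funct. Anal.* **17** (2008), 1655–1684. arXiv:math/0603717.

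[Ok2] K. Okikiolu: A negative mass theorem for surfaces of positive genus. arXiv:0810.0724.

[Ru] Y. A. Rubinstein: Some discretizations of geometric evolution equations and the Ricci iteration on the space of Kähler metrics. *Adv. Math.* **218** (2008), 1526–1565.

[St] J. Steiner: A geometrical mass and its extremal properties for metrics on $S^2$. *Duke Math. J.* **129** (2005), 63–86.

[T] M. Taylor: *Partial Differential Equations II. Qualitative Studies of Linear Equations.* Springer, New York, 1996.

[TW] B. Turkington and N. Whitaker: Statistical equilibrium computations of coherent structures in turbulent shear layers. *SIAM J. Sci. Comput.* **17** (1996), 1414–1433.
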